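\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Multifractal Spectrum of the Statistical Equilibrium for Compressible Stochastic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mass carried by a chaotic compressible stochastic flow settles on a random fractal measure. We consider the moments of the mass that this measure gives to a small ball around a typical particle. For non-degenerate flows on the two-dimensional torus, we find the scaling exponents of all the moments of real order $n > -1$. Each exponent is the root of an equation that involves only the linearized flow. In higher dimensions, the same formula is proved for $0 < n \leq 1$ and for a further range of $n$.

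When the velocity gradients are isotropic, the equation can be solved explicitly. This proves the formula predicted by Bec, Gaw\c{e}dzki, and Horvai for the smooth compressible Kraichnan flow, including the phase transition beyond which the exponents do not depend on $n$.
\end{abstract}

\section{Introduction} \label{intro}

Let $v_0, ..., v_l$ be smooth vector fields on the torus $\T^d = \R^d/\mathbb{Z}^d$, $d \geq 2$, and let
\begin{equation} \label{sde}
d X^x_t = v_0(X^x_t) dt + \sum_{i=1}^l v_i(X^x_t) \circ d W^i_t,~~~~~X^x_0 = x.
\end{equation}
The maps $x \mapsto X^x_t$ form a flow of random diffeomorphisms. We are interested in the clusters formed by particles that move with this flow.

Only the maps over unit time intervals will matter. We therefore allow any sequence $f_k$, $k \in \mathbb{Z}$, of independent identically distributed $C^2$ diffeomorphisms of $\T^d$. Put $F_T = f_T \circ ... \circ f_1$ and $A_T(x) = DF_T(x)$. For an invertible matrix $A$, let $\alpha_1 \geq ... \geq \alpha_d$ be its singular values, and let $N(A) = \max(\|A\|, \|A^{-1}\|)$. Our first two assumptions are:

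\medskip
(a) The supremum norms of the first and second derivatives of $f_1$ and $f_1^{-1}$ have finite moments of all orders.

(b) There are non-zero measures $\nu^-$, $\nu^+$ on $GL_d(\R)$, invariant under $A \mapsto AR$ for $R \in SO(d)$, such that $\int N^k d\nu^+ < \infty$ for all $k$ and
\[
{\rm Leb} \times \nu^- \leq {\rm Law}(f_1(x), Df_1(x)) \leq {\rm Leb} \times \nu^+,~~~x \in \T^d.
\]

Both hold for (\ref{sde}) if the pairs $(v_i(x), Dv_i(x))$, $1 \leq i \leq l$, span $\R^d \times \R^{d \times d}$ at every $x$ (Lemma~\ref{lsde}). By (b), the chain $F_T(x)$ has a unique invariant probability measure $m$, whose density is bounded above and away from zero. Let $\lambda_1 \geq ... \geq \lambda_d$ be the corresponding Lyapunov exponents. The last assumption says that the flow is chaotic:

\medskip
(c) $\lambda_1 > 0$.
\medskip

The measures $\mu_k = (f_0 \circ f_{-1} \circ ... \circ f_{-k+1})_* m$ form a martingale. Hence they converge weakly, almost surely, to a random probability measure $\mu$, called the statistical equilibrium. It is independent of $F_T$, and $(F_T)_* \mu$ has the same law as $\mu$. The quantities to be studied are
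\[
S_n(r) = \E \int_{\T^d} \mu(B(x,r))^n d\mu(x),~~~n > -1,~~n \neq 0,
\]
where $B(x,r)$ is the ball of radius $r$ centered at $x$. If $S_n(r) = r^{n s + o(1)}$ as $r \downarrow 0$, then $s$ is the (averaged) R\'enyi dimension of order $n+1$. Its dependence on $n$ is what is meant by the multifractal spectrum.

The expected answer is stated in terms of the singular value function
\[
\varphi^s(A) = \alpha_1 \cdots \alpha_j \, \alpha_{j+1}^{s-j},~~~j \leq s \leq j+1,~~0 \leq j \leq d-1.
\]
Roughly speaking, the preimage under $F_T$ of a ball of radius $r$ is an ellipsoid with semi-axes $r/\alpha_i$. If the $(j+1)$-st semi-axis is of order one, the mass of the ellipsoid should be of order $r^s/\varphi^s(A_T)$. This suggests the definitions
\begin{equation} \label{press}
Z_T(s,n) = \int_{\T^d} \E\, \varphi^s(A_T(x))^{-n} dx,~~~~\Lambda(s,n) = \lim_{T \rightarrow \infty} \frac{1}{T} \ln Z_T(s,n),
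\end{equation}
\[
s_n = \sup \{ s \in (0,d): n \Lambda(s,n) < 0 \}.
\]
We will see that the limit exists and that, in the cases considered below, $\Lambda(\cdot, n)$ changes sign at $s_n$ unless $s_n = d$. The main result is the following.

\begin{theorem} \label{main}
Let assumptions (a)-(c) hold. Then
\begin{equation} \label{formula}
\lim_{r \downarrow 0} \frac{\ln S_n(r)}{\ln r} = n s_n
\end{equation}
in each of the following cases:

(i) $d = 2$ and $n > -1$, $n \neq 0$;

(ii) $d \geq 3$ and $0 < n \leq 1$;

(iii) $d \geq 3$, $n > 1$, and $n(d - s_n) < 1$.

\noindent
For all $d \geq 2$ and $n > 0$, the upper limit of the ratio in (\ref{formula}) is at most $n s_n$.
\end{theorem}

The exponents can be computed for the smooth Kraichnan flow. By this we mean (\ref{sde}) with $d = 2$, $v_0 = 0$, and
\[
\sum_{i=1}^l v_i(x) \otimes v_i(y) = Q(x-y),
\]
where $Q$ is even, $Q(0)$ is positive definite, and the law of the Gaussian matrix $\sum_i Dv_i(x) W^i_1$ is invariant under conjugation by $O(2)$. The degree of compressibility is $\wp = \sum_i ({\rm div}\, v_i)^2 / \sum_i |Dv_i|^2$, where $|\cdot|$ is the Frobenius norm. Every $\wp \in [0,1]$ can be obtained from solenoidal and potential Fourier modes with wave vectors $(1,0)$, $(0,1)$, $(1, \pm 1)$.

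\begin{theorem} \label{kra}
For the smooth Kraichnan flow with $0 < \wp < 1/2$,
\[
\lim_{r \downarrow 0} \frac{\ln S_n(r)}{\ln r} =
\begin{cases}
\dfrac{2n + \sqrt{(1+2\wp)^2 - 8 \wp n^2}}{1 + 2 \wp} - 1, & -1 < n \leq n_{cr}, \\[3mm]
\tau_\infty, & n \geq n_{cr}.
\end{cases}
\]
Here $n_{cr} = \frac{1}{2} \sqrt{1 + 1/(2\wp)}$ and $\tau_\infty = 2 n_{cr} - 1$ if $\wp \leq 1/6$, while $n_{cr} = \tau_\infty = (2 - 4\wp)/(1 + 2\wp)$ if $\wp \geq 1/6$.
\end{theorem}

Three questions are left open here. For $d \geq 3$, we obtain only a one-sided bound for the positive $n$ outside (ii) and (iii), and we do not treat $n < 0$. We find the exponents but not the prefactors. Finally, the results concern averaged moments, and the spectrum of an individual realization of $\mu$ may be different.

Formulas that express R\'enyi dimensions through the fluctuations of Lyapunov exponents were proposed by Grassberger, Badii, and Politi \cite{GBP}. Bec, Gaw\c{e}dzki, and Horvai \cite{BGH} developed such a relation for random compressible flows. By non-rigorous arguments, they arrived at the exponents in Theorem~\ref{kra}.

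Two points of the spectrum have been understood rigorously. The limit $n \rightarrow 0$ corresponds to the information dimension. It was studied by Le Jan \cite{LJ} for isotropic flows, and Ledrappier and Young \cite{LY} proved that it is given by the Kaplan-Yorke formula. For $n = 1$, $S_1(r)$ is the mass of a neighborhood of the diagonal under the stationary law of two particles. Its power asymptotics follows from the work of Baxendale and Stroock \cite{BS}. We know of no earlier proof of (\ref{formula}) for such flows at any other order.

There is a parallel theory for self-affine measures, from which the function $\varphi^s$ is borrowed \cite{F88}. Falconer proved the analogue of (\ref{formula}) for $0 < n \leq 1$ and almost all translation parameters \cite{F99}, and for all $n > 0$ when an independent translation is added at every node of the construction \cite{F10}. Partial extensions of \cite{F99} to other orders are due to Barral and Feng \cite{BF}. In those models, the maps are affine contractions. In a flow, the maps are nonlinear and expand some directions, and the same map acts on all the particles.

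Our approach comes from the paper of Freidlin and Koralov \cite{FK} on diffusions with invariant surfaces. There, the scaling exponent at a surface is the non-zero root of the top eigenvalue for a family of linearized operators. Exponents slightly above and below the root produce strict inequalities, which absorb the terms discarded in the linearization. For two particles near the diagonal, this is the mechanism behind the case $n = 1$.

For other $n$, we apply the same scheme to a functional of the whole measure, with $\Lambda(s,n)$ in place of the eigenvalue. The new difficulty is that the flow turns balls into thin ellipsoids, which must be compared with balls again without a loss in the exponent. For $n \leq 1$, this can be done using Jensen's inequality, as in \cite{F99}. For $n > 1$, we use cancellations between the Littlewood-Paley components of the measure. In the plane, this estimate is sharp up to the phase transition, and a separate argument shows that the predicted exponent stays constant from there on.

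The paper is organized as follows. Section~\ref{slin} deals with the linearized flow and the function $\Lambda$. Section~\ref{sell} contains deterministic estimates on the mass of ellipsoids. In Section~\ref{smom}, these are combined to bound $S_n$ from both sides (Theorems~\ref{tlow}-\ref{tneg}) and to prove Theorem~\ref{kra}.

\section{Asymptotic behavior of the linearized flow} \label{slin}

\subsection{Structure of the flow near the diagonal}

Maps are lifted to $\R^d$, and measures on $\T^d$ are viewed as periodic measures on $\R^d$. The open unit ball is denoted by $\B$, and $dR$ is the Haar probability measure on $SO(d)$. Constants $c, C > 0$ may depend on $d$, $n$, $s$, and the law of $f_1$. They do not depend on $r$, and they depend on $T$ only if this is indicated. We write $a \asymp b$ if $c b \leq a \leq C b$.

\begin{lemma} \label{lsde}
If the pairs $(v_i(x), Dv_i(x))$, $1 \leq i \leq l$, span $\R^d \times \R^{d \times d}$ for every $x$, then the time-one maps of (\ref{sde}) satisfy (a) and (b).
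\end{lemma}
\proof Property (a) is the standard moment bound for the derivatives of a smooth stochastic flow and its inverse (\cite{Kun}, Ch.~4).

The pair $(X^x_t, DX^x_t)$ is an elliptic diffusion on the connected manifold $\T^d \times GL_d^+(\R)$. Its density $p_t(x; y, A)$ with respect to the product of the Lebesgue and Haar measures is continuous and positive. We can thus take $\nu^-$ to be a small multiple of the Haar measure on $\{N \leq 2\}$.

The generator commutes with right translations of the matrix variable. Therefore, the local maximum estimate for the forward equation holds with the same constant near every point $(y,A)$. It gives, for each $k$,
\[
p_1(x; y, A) \leq C \sup_{1/2 \leq t \leq 1} \Prob \big( N(DX^x_t A^{-1}) \leq 2 \big) \leq C_k N(A)^{-k}.
\]
The Haar measure of $\{N \leq t\}$ grows polynomially in $t$. Hence the measure $\nu^+$ with density $\inf_k C_k N^{-k}$ has the required properties. \qed
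\\

Decreasing $\nu^-$ if necessary, we assume that $N$ is bounded on its support. Let $\Theta^\pm_T$ be the image of ${\rm Leb} \times \nu^\pm \times \Prob$ under the map $(y, H, \omega) \mapsto A_T(y) H$. These measures are invariant under $A \mapsto AR$, $R \in SO(d)$. Applying (b) to the first map in the composition, we get
\begin{equation} \label{sand}
\Theta^-_T \leq {\rm Law}(A_{T+1}(x)) \leq \Theta^+_T,~~~x \in \T^d.
\end{equation}
Since $N$ is submultiplicative, $\int N^k d \Theta^+_T \leq C_k^T$ by (a). Consequently, for each $k$ there is $L$ such that
\begin{equation} \label{tail}
\int_{\{N > e^{LT}\}} N^k d \Theta^+_T \leq e^{-T},~~~T \geq 1.
\end{equation}

The only estimate on the nonlinear terms that we need is for a fixed time.

\begin{lemma} \label{llin}
Fix $T$ and let $F = F_{T+1}$. There are events $\Omega_r$, $0 < r \leq 1$, determined by $F$, such that $\Prob(\Omega_r^c) \leq C_{T,k} r^k$ for all $k$, and the following holds on $\Omega_r$. For every $x$, with $A = DF(x)$, we have $N(A) \leq 1/r$,
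\begin{equation} \label{incl}
x + \tfrac{r}{2} A^{-1} \B \subseteq F^{-1} B(F(x), r) \subseteq x + 2 r A^{-1} \B,
\end{equation}
and
\begin{equation} \label{dist}
|A(y-x)| \leq 2 |F(y) - F(x)|~~~{\it whenever}~~|F(y) - F(x)| < r.
\end{equation}
\end{lemma}
\proof Let $M \geq 1$ be the maximum of the supremum norms of the first and second derivatives of $F$ and $F^{-1}$. It has all moments by (a) and the chain rule. Put $\Omega_r = \{M^3 r \leq 1\}$.

If $w = F(y) - F(x)$ and $|w| < r$, then Taylor's formula for $F^{-1}$ gives $|A(y-x) - w| \leq M^2 |w|^2/2 \leq |w|/2$. This proves (\ref{dist}) and the second inclusion. If $|Ah| < r/2$, then $|h| < Mr/2$, and so $|F(x+h) - F(x)| < r/2 + M^3 r^2/8 < r$. \qed

\subsection{The equation for the scaling exponents}

\begin{lemma} \label{lroot}
(a) The limit in (\ref{press}) exists and is finite, and
\begin{equation} \label{comp}
\int \varphi^s(A)^{-n} d \Theta^\pm_T(A) \asymp Z_T(s,n).
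\end{equation}

(b) Let $n > 0$. Then $s_n > 0$, $\Lambda(\cdot, n) < 0$ on $(0, s_n)$, and $\Lambda(\cdot, n) > 0$ on $(s_n, d]$. Moreover, $s_n > 1$ if $n$ is sufficiently small.

(c) Let $d = 2$ and $-1 < n < 0$. Then $s_n > 1$, $\Lambda(\cdot, n) > 0$ on $[1, s_n)$, and $\Lambda(\cdot, n) < 0$ on $(s_n, 2]$.
\end{lemma}
\proof (a) The ratio $\varphi^s(AH)/\varphi^s(A)$ lies between $N(H)^{-d}$ and $N(H)^d$, which gives (\ref{comp}). By (\ref{sand}), both the infimum and the supremum over $x$ of $\E \varphi^s(A_{T+1}(x))^{-n}$ are comparable to $Z_T$.

Recall that $\varphi^s(AA') \leq \varphi^s(A) \varphi^s(A')$ (\cite{F88}). By the Markov property, $\inf_x \E \varphi^s(A_T(x))^{-n}$ is supermultiplicative in $T$ if $n > 0$, and the supremum is submultiplicative if $n < 0$. Thus the limit exists. It is finite since $C^{-T} \leq Z_T \leq C^T$.

(b) By the subadditive ergodic theorem, $T^{-1} \ln \|A_T(y)\| \rightarrow \lambda_1$ in $L^1({\rm Leb} \times \Prob)$. For a unit vector $v$, we have $|ARv| \geq \|A\| |\langle Rv, e \rangle|$, where $e$ is the top right singular vector of $A$. The function $\ln |\langle Rv, e \rangle|$ is integrable in $R$. By (\ref{sand}) and the invariance of $\Theta^+_T$,
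\[
\sup_{x,v} \E \big( T \lambda_1 - \ln |A_{T+1}(x) v| \big)^+ = o(T).
\]
Hence we can fix $T$ such that $\E \ln |A_{T+1}(x) v| \geq 1$ for all $x$ and $v$. For small $p > 0$,
\[
\sup_{x,v} \E |A_{T+1}(x) v|^{-p} \leq 1 - p + C_T p^2 < 1.
\]
Iterating this and using $\|A\| \geq |Av|$, we see that $\Lambda(s,n) < 0$ if $0 < s \leq 1$ and $ns$ is small.

The function $s \mapsto -n \ln \varphi^s(A)$ is convex. By H\"older's inequality, so is $\Lambda(\cdot, n)$. Since $\Lambda(0,n) = 0$, the statements on the sign follow. For small $n$, we have $\Lambda(1,n) < 0$, and then $s_n > 1$ by continuity at $s = 1$.

(c) On $[1,2]$, the function $\ln \varphi^s$ is linear in $s$, so $\Lambda(\cdot, n)$ is convex there. By Jensen's inequality,
\[
\Lambda(s,n) \geq |n| (\lambda_1 + (s-1) \lambda_2),~~~1 \leq s \leq 2,
\]
which is positive near $s = 1$. Since $\int |\det A_T(x)| dx = 1$, we have $\lambda_1 + \lambda_2 \leq 0$. If the sum is zero, then $\Lambda(\cdot, n) > 0$ on $[1,2)$ and $s_n = 2$.

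Suppose that the sum is negative. By (\ref{sand}) and the ergodic theorem, $\sup_x \E \ln |\det A_{T+1}(x)| \leq -1$ for some $T$. As in (b), it follows that $\Lambda(2,-p) < 0$ for small $p > 0$. The function $\Lambda(2, -p)$ is convex in $p$ and vanishes at $p = 1$. Therefore $\Lambda(2,n) < 0$, and the claim follows from convexity in $s$. \qed

\subsection{Saturation in two dimensions}

Let $d = 2$ and $\kappa(A) = (\alpha_1/\alpha_2)^{1/2}$. For $\tau, u \geq 0$, define
\[
Y_T(\tau, u) = \int_{\T^2} \E \, |\det A_T(x)|^{-\tau/2} \kappa(A_T(x))^{-u} dx,~~~\Gamma(\tau, u) = \lim_{T \rightarrow \infty} \frac{1}{T} \ln Y_T(\tau, u).
\]
The limit exists as in Lemma~\ref{lroot}(a), since $\kappa$ is submultiplicative. Writing $\alpha_{1,2} = |\det A|^{1/2} \kappa^{\pm 1}$, we find that
\begin{equation} \label{lamgam}
\Lambda(s,n) = \Gamma(\tau, \min(\tau, 2n - \tau)),~~~{\rm where}~~\tau = ns,~~n > 0.
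\end{equation}
The next lemma is the source of the phase transition. Its proof uses the fact that two stretches of the same size cancel each other with probability of order $\kappa^{-2}$.

\begin{lemma} \label{lsat}
$\Gamma(\tau, u) = \Gamma(\tau, 1)$ for all $u \geq 1$.
\end{lemma}
\proof Since $\kappa \geq 1$, we only need to show that $\Gamma(\tau, u) \geq \Gamma(\tau, 1)$. In this proof, constants may depend on $\tau$ and $u$. For $j \geq 0$, let
\[
z_j = \int_{\T^2} \E \big( |\det A_T(x)|^{-\tau/2};~2^j \leq \kappa(A_T(x)) < 2^{j+1} \big) dx.
\]
Take $x$ to be uniformly distributed. By (b), the law of $A_{2T+1}(x)$ dominates the measure induced by the product $A' H R A$. Here $A$ and $A'$ are independent copies of $A_T(x)$, $H$ is distributed according to $\nu^-$, and $R$ is a uniform rotation.

Suppose that $\kappa(A), \kappa(A') \in [2^j, 2^{j+1})$. Then $\kappa_1 = \kappa(A)$ and $\kappa_2 = \kappa(A'H)$ are comparable to $2^j$. Up to a scalar factor and orthogonal factors on the left and right, $A'HRA$ is equal to
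\[
\begin{pmatrix} \kappa_2 & 0 \\ 0 & \kappa_2^{-1} \end{pmatrix} O \begin{pmatrix} \kappa_1 & 0 \\ 0 & \kappa_1^{-1} \end{pmatrix},
\]
where $O$ is uniformly distributed on a component of $O(2)$. With probability at least $c 4^{-j}$, the diagonal entries of $O$ are at most $4^{-j}$ in absolute value. On this event, all the entries of the product are bounded, and so $\kappa(A'HRA) \leq C$. Therefore, for each $L$,
\[
Y_{2T+1}(\tau, u) \geq c \sum_{j \geq 0} z_j^2 4^{-j} \geq \frac{c}{LT+1} \Big( \sum_{j \leq LT} z_j 2^{-j} \Big)^2.
\]
We have $\sum_j z_j \leq C^T$ and $\sum_j z_j 2^{-j} \geq Y_T(\tau, 1) \geq C^{-T}$. If $L$ is large, the sum in parentheses is thus at least $Y_T(\tau, 1)/2$. It remains to let $T \rightarrow \infty$. \qed

\section{Moments of the mass of ellipsoids} \label{sell}

In this section, $\sigma$ is an arbitrary probability measure on $\T^d$, and the constants do not depend on it. We put $q = n+1$. All ellipsoids are open and centered at the origin. For an ellipsoid $\cE$ of volume $|\cE|$, let
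\[
G(\sigma, \cE) = \int_{\T^d} \sigma(x + \cE)^n d\sigma(x),~~~~J(\sigma, \cE) = \frac{1}{|\cE|} \int_{\T^d} \sigma(z + \cE)^q dz.
\]
We write $G(\sigma, r)$ for $G(\sigma, r\B)$, so that $S_n(r) = \E G(\mu, r)$. The argument $\sigma$ is omitted when it is fixed.

\subsection{Comparison of nested ellipsoids}

\begin{lemma} \label{lnest}
(a) $G(\cE) \asymp J(\cE)$. For each $k > 0$, $G(k\cE) \asymp G(\cE)$ with constants that depend on $k$.

(b) If $\cE \subseteq \cE'$, then
\[
G(\cE) \geq c \Big( \frac{|\cE|}{|\cE'|} \Big)^n G(\cE')~~{\it for}~n > 0,~~~~~G(\cE) \leq C \Big( \frac{|\cE|}{|\cE'|} \Big)^n G(\cE')~~{\it for}~n < 0.
\]
\end{lemma}
\proof (a) The ellipsoid $k\cE$ is covered by a number of translates of $\cE$ that depends only on $k$ and $d$. Hence $J(k\cE) \asymp J(\cE)$, and it is enough to compare $G$ with $J$. For a non-negative periodic function $h$, Fubini's theorem gives
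\[
\int_{\T^d} \Big( \frac{1}{|\cE|} \int_{x + \cE} h(z) dz \Big) d\sigma(x) = \frac{1}{|\cE|} \int_{\T^d} \sigma(z + \cE) h(z) dz.
\]
For $h(z) = \sigma(z + \cE)^n$, the right-hand side is $J(\cE)$. Denote its value for $h(z) = \sigma(z + 2\cE)^n$ by $K(\cE)$. If $z \in x + \cE$, then $z + \cE \subseteq x + 2\cE$ and $x + \cE \subseteq z + 2\cE$. For $n > 0$, this yields
\[
J(\cE) \leq G(2\cE),~~~~G(\cE) \leq K(\cE) \leq 2^d J(2\cE).
\]
For $n < 0$, it yields $G(2\cE) \leq J(\cE)$ and $G(\cE) \geq K(\cE)$. In this case, H\"older's inequality gives $J(\cE) \leq K(\cE)^q (2^d J(2\cE))^{1-q}$, and so $K(\cE) \geq c J(\cE)$.

(b) Again by Fubini's theorem,
\[
\sigma(z + \cE') \leq \frac{1}{|\cE|} \int_{z + 2\cE'} \sigma(w + \cE) dw,~~~~\sigma(z + 2\cE') \geq \frac{1}{|\cE|} \int_{z + \cE'} \sigma(w + \cE) dw.
\]
Take the first inequality if $q > 1$ and the second if $q < 1$. Raise it to the power $q$, apply Jensen's inequality, and integrate in $z$. This gives the assertion for $J$, and hence for $G$. \qed
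\\

Since $G(\sigma, 1) \asymp G(\sigma, d) \asymp 1$, the lemma implies that, for $r \leq 1$,
\begin{equation} \label{triv}
c r^{dn} \leq G(\sigma, r) \leq C~~{\rm if}~n > 0,~~~~~G(\sigma, r) \leq C r^{dn}~~{\rm if}~n < 0.
\end{equation}

\subsection{Averaging over rotations}

For $n > 0$, Lemma~\ref{lnest}(b) cannot be reversed for an individual ellipsoid, because the measure may be aligned with it. The following substitute holds on average over the orientations. Its proof is an interpolation argument of the kind used for the Radon transform (see, e.g., \cite{OS}).

\begin{lemma} \label{lrot}
Let $n > 0$ and $\beta = \min(n,1)$. Let $\cE$ have semi-axes $a_1 \leq ... \leq a_d$. Put $\ell_k = 2^{-k} a_d$, and let $k_0 \geq 0$ be the smallest integer with $\ell_{k_0} \leq a_1$. Then
\[
\int_{SO(d)} G(R\cE) dR \leq C (k_0 + 1)^n \sum_{k=0}^{k_0} \Big( \frac{|\cE|}{\ell_k^d} \Big)^n p_k^\beta \, G(\ell_k),~~~~{\it where}~~p_k = \prod_{i=1}^d \min \Big( 1, \frac{\ell_k}{a_i} \Big).
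\]
\end{lemma}
\proof Let $\chi_\cE$ be the indicator of $\cE$ divided by $|\cE|$. By Lemma~\ref{lnest},
\begin{equation} \label{conv}
G(\cE) \asymp |\cE|^n \| \chi_\cE * \sigma \|_q^q,
\end{equation}
where the norm is that of $L^q(\T^d)$.

Fix a Schwartz function $\psi \geq 0$ such that $\psi \geq 1$ on $\B$ and $\hat{\psi}$ is supported in $\B$. Write $\cE = D\B$, where $D$ is symmetric with eigenvalues $a_i$, and put $\psi_R(x) = (\det D)^{-1} \psi(D^{-1} R^{-1} x)$. Then $\chi_{R\cE} \leq C \psi_R$, and $\hat{\psi}_R(\xi)$ vanishes unless $|DR^{-1} \xi| \leq 1$. In particular, it vanishes for $|\xi| > 1/\ell_{k_0}$.

Fix also a Schwartz function $\eta$ with $\hat{\eta} = 1$ on $\B$ and $\hat{\eta} = 0$ outside $2\B$. Put $\eta_\ell(x) = \ell^{-d} \eta(x/\ell)$ and
\[
g_0 = \eta_{\ell_0} * \sigma,~~~~g_k = (\eta_{\ell_k} - \eta_{2\ell_k}) * \sigma,~~k \geq 1.
\]
Then $\psi_R * \sigma = \sum_{k=0}^{k_0} \psi_R * g_k$. The functions $|\eta|$ and $|\eta - \eta_2|$ are bounded by the convolution of $\chi_\B$ with an integrable function. Therefore,
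\begin{equation} \label{gk}
\|g_k\|_q \leq C \| \chi_{\ell_k \B} * \sigma \|_q.
\end{equation}
We claim that
\begin{equation} \label{gain}
\int_{SO(d)} \| \psi_R * g_k \|_q^q \, dR \leq C p_k^\beta \|g_k\|_q^q.
\end{equation}
For $k = 0$, this is Young's inequality, since $p_0 = 1$. For $k \geq 1$, consider the linear operator
\[
(\mathcal{T} g)(R, x) = \psi_R * (g - \eta_{4\ell_k} * g)(x)
\]
from $L^p(\T^d)$ to $L^p(SO(d) \times \T^d)$. The Fourier coefficients of $g_k$ vanish for $|\xi| \leq 1/(2\ell_k)$, so $\mathcal{T} g_k = \psi_R * g_k$. For $p = 1$ and $p = \infty$, the norm of $\mathcal{T}$ is bounded by a constant. For $p = 2$, by Parseval's identity, the square of the norm is at most
\[
C \sup_{|\xi| \geq 1/(4\ell_k)} \int_{SO(d)} |\hat{\psi}_R(\xi)|^2 dR \leq C \, \Prob(|D\omega| \leq 4 \ell_k),
\]
where $\omega$ is uniform on the unit sphere. The points $t\omega$ with $0 \leq t \leq 1$ and $|D\omega| \leq 4\ell_k$ lie in a box with half-sides $\min(1, 4\ell_k/a_i)$. Hence the last probability is at most $C p_k$.

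Now apply the Riesz-Thorin theorem, between $p = 1$ and $p = 2$ if $q \leq 2$, and between $p = 2$ and $p = \infty$ if $q \geq 2$. The $q$-th power of the norm on $L^q$ is at most $C p_k^{q-1}$ in the first case and $C p_k$ in the second. This proves (\ref{gain}).

Finally, $\| \psi_R * \sigma \|_q^q \leq (k_0+1)^n \sum_k \| \psi_R * g_k \|_q^q$. The lemma follows from (\ref{conv})-(\ref{gain}). \qed

\section{Scaling exponents of the statistical equilibrium} \label{smom}

In the first two subsections, $s$ is a trial exponent and
\[
U(r) = r^{-ns} S_n(r).
\]
We choose $T$ large, depending on $s$, and then keep it fixed. As in Lemma~\ref{llin}, $F = F_{T+1}$. All the estimates start from the identity
\begin{equation} \label{push}
G(F_* \sigma, r) = \int_{\T^d} \sigma \big( F^{-1} B(F(x), r) \big)^n d\sigma(x).
\end{equation}

\subsection{The case when the order is positive}

We begin with the lower bound, which holds in every dimension and for every $n > 0$.

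\begin{theorem} \label{tlow}
If $n > 0$, $0 < s \leq d$, and $\Lambda(s,n) > 0$, then $S_n(r) \geq c r^{ns}$ for $r \leq 1$.
\end{theorem}
\proof Let $j < s \leq j+1$. The ellipsoid $\cE = r A^{-1} \B$ has semi-axes $r/\alpha_i$. Put $\ell = r/\alpha_{j+1}$. The ellipsoid with the same principal directions and semi-axes $\min(r/\alpha_i, \ell)$ lies in both $\cE$ and $\ell \B$. By Lemma~\ref{lnest}(b),
\[
G(\mu, \cE) \geq c \prod_{i \leq j} \Big( \frac{\alpha_{j+1}}{\alpha_i} \Big)^n G(\mu, \ell),
\]
and therefore
\begin{equation} \label{low1}
r^{-ns} \E G(\mu, r A^{-1} \B) \geq c \, \varphi^s(A)^{-n} U(r/\alpha_{j+1}).
\end{equation}

For $K \geq 2$, let $\mathcal{A} = \{A: N(A) \leq K,~\alpha_{j+1} \leq 1/2\}$. Fix $\mu$ and $x$, and take the expectation with respect to $F$. By (\ref{incl}) and (\ref{sand}),
\[
\E \mu \big( F^{-1} B(F(x), r) \big)^n \geq \int_{\mathcal{A}} \mu(x + \tfrac{r}{2} A^{-1} \B)^n d\Theta^-_T(A) - \Prob(\Omega_r^c) \, \mu(B(x, Kr))^n.
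\]
Integrate in $d\mu(x)$ and average over $\mu$. By (\ref{push}), the left-hand side becomes $S_n(r)$. The last term becomes $\Prob(\Omega_r^c) S_n(Kr)$. By Lemma~\ref{lnest}(a), it is at most $S_n(r)$ for $r \leq r_0$, where $r_0 \leq 1/K$ depends on $T$ and $K$. Using Lemma~\ref{lnest}(a) once more and then (\ref{low1}), we obtain
\[
U(r) \geq c_0 \int_{\mathcal{A}} \varphi^s(A)^{-n} U(r/\alpha_{j+1}) d\Theta^-_T(A),~~~r \leq r_0,
\]
where $c_0$ does not depend on $T$ or $K$.

By (\ref{comp}), $\int (\varphi^s)^{-n} d\Theta^-_T \rightarrow \infty$ as $T \rightarrow \infty$. The contribution from $\{\alpha_{j+1} > 1/2\}$ stays bounded, because $\varphi^s \geq 2^{-d}$ on this set. We can thus choose $T$, and then $K$, so that $c_0 \int_{\mathcal{A}} (\varphi^s)^{-n} d\Theta^-_T \geq 1$. Then $U(r) \geq \inf_{[2r, Kr]} U$ for $r \leq r_0$. By induction over dyadic intervals, $\inf_{(0,1]} U = \inf_{[r_0, 1]} U$, which is positive by (\ref{triv}). \qed
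\\

Next, we use the averaging over rotations to get the opposite inequality.

\begin{theorem} \label{tup}
Let $n > 0$, $0 < s \leq d$, and $\Lambda(s,n) < 0$. Assume that $n \leq 1$ or $n(d-s) \leq 1$. Then $S_n(r) \leq C r^{ns}$ for $r \leq 1$.
\end{theorem}
\proof For a random probability measure $\sigma$, put $\Phi(\sigma) = \sup_{0 < \ell \leq 1} \ell^{-ns} \E G(\sigma, \ell)$.

Apply Lemma~\ref{lrot} to $\cE = r A^{-1} \B$, where $N(A) \leq 1/r$. Then $\ell_k \leq 1$ for all $k$, and $k_0 + 1 \leq C(1 + \ln N(A))$. Write $t = \ell_k/r$. After multiplication by $r^{-ns}$, the coefficient of $\ell_k^{-ns} G(\sigma, \ell_k)$ in the sum is a constant multiple of
\[
w(t) = t^{ns} \prod_{i=1}^d (t\alpha_i)^{-n} \min(1, t\alpha_i)^\beta.
\]
We claim that $w(t) \leq \varphi^s(A)^{-n}$. We will use the inequality $\min(1,y) \leq y^\theta$, valid for $0 \leq \theta \leq 1$. If $n \leq 1$ and $j < s \leq j+1$, then
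\[
w(t)^{1/n} = t^s \prod_{i=1}^d \min(1, (t\alpha_i)^{-1}) \leq t^s (t\alpha_{j+1})^{j-s} \prod_{i \leq j} (t\alpha_i)^{-1} = \varphi^s(A)^{-1}.
\]
If $n > 1$ and $\gamma = n(d-s) \leq 1$, then $s > d-1$ and
\[
w(t) \leq t^{-\gamma} |\det A|^{-n} \min(1, t\alpha_d) \leq |\det A|^{-n} \alpha_d^\gamma = \varphi^s(A)^{-n}.
\]
This proves the claim, and we conclude that
\begin{equation} \label{up1}
r^{-ns} \int_{SO(d)} \E G(\sigma, r (AR)^{-1} \B) dR \leq C (1 + \ln N(A))^q \varphi^s(A)^{-n} \Phi(\sigma).
\end{equation}

Now let $\sigma$ be independent of $F$. On $\Omega_r$, we use (\ref{push}), the second inclusion in (\ref{incl}), and (\ref{sand}). On $\Omega_r^c$, we use (\ref{triv}). This gives
\[
\E G(F_* \sigma, r) \leq \int_{\{N \leq 1/r\}} \E G(\sigma, 2r A^{-1} \B) d\Theta^+_T(A) + C \Prob(\Omega_r^c).
\]
The measure $\Theta^+_T$ and the domain of integration are invariant under $A \mapsto AR$. By (\ref{up1}) and Lemmas~\ref{llin} and \ref{lnest}(a),
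\[
\Phi(F_* \sigma) \leq \theta_T \Phi(\sigma) + C_T,~~~~{\rm where}~~\theta_T = C \int (1 + \ln N)^q (\varphi^s)^{-n} d\Theta^+_T.
\]
By (\ref{tail}) and (\ref{comp}), $\theta_T \leq C T^q Z_T(s,n) + C e^{-T}$. Since $\Lambda(s,n) < 0$, we can fix $T$ with $\theta_T \leq 1/2$.

The measure $m$ has a bounded density, so $\Phi(m) < \infty$. The measure $\mu_k$ has the same law as $(F_k)_* m$. Hence $\Phi(\mu_k)$ is bounded along the multiples of $T+1$. For each $r$, almost surely, $\mu_k(B(z,r)) \rightarrow \mu(B(z,r))$ for almost every $z$. Thus $\E J(\mu_k, r\B) \rightarrow \E J(\mu, r\B)$ by bounded convergence, and $\Phi(\mu) < \infty$ by Lemma~\ref{lnest}(a). \qed
\\

In the plane, the restriction on $n$ and $s$ can be removed.

\begin{theorem} \label{tplane}
If $d = 2$, $n > 0$, $0 < s \leq 2$, and $\Lambda(s,n) < 0$, then $S_n(r) \leq C r^{ns}$ for $r < 1/2$.
\end{theorem}
\proof Put $\tau = ns$. In view of Theorem~\ref{tup}, we may assume that $n > 1$ and $2n - \tau > 1$. Define
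\[
n' = \max \Big( 1, \frac{\tau+1}{2} \Big) < n,~~~~s' = \frac{\tau}{n'} < 2.
\]
If $\tau \leq 1$, then $n' = 1$, and both $\Lambda(s,n)$ and $\Lambda(s',n')$ are equal to $\Gamma(\tau, \tau)$ by (\ref{lamgam}). If $\tau > 1$, then $n'(2 - s') = 1$, and both are equal to $\Gamma(\tau, 1)$ by (\ref{lamgam}) and Lemma~\ref{lsat}.

In either case, Theorem~\ref{tup} applies to the pair $(s', n')$. Since $\mu(B(x,r)) \leq 1$, we get $S_n(r) \leq S_{n'}(r) \leq C r^\tau$. \qed

\subsection{The case when the order is negative}

For $n < 0$, the moments are governed by the regions with little mass. The two bounds exchange their roles: now it is the lower bound that requires averaging over rotations.

\begin{theorem} \label{tneg}
Let $d = 2$ and $-1 < n < 0$.

(a) If $s_n < s < 2$, then $S_n(r) \leq C r^{ns}$ for $r \leq 1$.

(b) If $1 < s < s_n$, then $S_n(r) \geq c r^{ns}$ for $r \leq 1$.
\end{theorem}
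\proof (a) Let $N(A) \leq 1/r$. If $\alpha_2 \leq 1$, compare $r A^{-1} \B$ with the ball of radius $r/\alpha_2 \in [r,1]$ that contains it. If $\alpha_2 > 1$, compare it with $r\B$. In both cases, Lemma~\ref{lnest}(b) gives
\[
r^{-ns} \E G(\mu, r A^{-1} \B) \leq C \big( \varphi^s(A)^{-n} + \varphi^2(A)^{-n} \big) \sup_{[r,1]} U.
\]
On $\Omega_r$, we use (\ref{push}), the first inclusion in (\ref{incl}), and (\ref{sand}). On $\Omega_r^c$, we use (\ref{triv}). Together with (\ref{comp}), this yields
\[
U(r) \leq C \big( Z_T(s,n) + Z_T(2,n) \big) \sup_{[r,1]} U + C_T,~~~r \leq 1.
\]
By Lemma~\ref{lroot}(c), the coefficient of the supremum is at most $1/2$ if $T$ is large. The supremum is finite by (\ref{triv}), and therefore $U \leq 2 C_T$.

(b) We replace the mass of a ball by a truncated potential, whose form is preserved when a linear map is averaged over rotations. Let
\[
V_\sigma(x, r) = \int_{B(x,r)} \frac{d\sigma(y)}{|y-x|},~~~~~\Psi(r) = \E \int_{\T^2} V_\mu(x,r)^n d\mu(x).
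\]
Since $\mu(B(x,r)) \leq r V_\mu(x,r)$, we have $S_n(r) \geq r^n \Psi(r)$. It is enough to show that $h(r) = r^{-n(s-1)} \Psi(r)$ is bounded away from zero on $(0,1]$.

First, let us check that $\Psi(1) > 0$. By Lemma~\ref{lroot}(b), there are $n' \in (0,1)$ and $s' > 1$ with $\Lambda(s', n') < 0$. By Theorem~\ref{tup},
\[
\E \int_{\T^2} V_\mu(x,1)^{n'} d\mu(x) \leq \sum_{k \geq 0} 2^{(k+1)n'} S_{n'}(2^{-k}) < \infty.
\]
Thus the potential is finite $\mu$-almost everywhere, and $\Psi(r) \geq \Psi(1) > 0$ for $r \leq 1$.

Next, we select a set of matrices that carries a substantial part of $\int (\varphi^s)^{-n} d\Theta^-_T$. This integral grows exponentially in $T$. The contribution from $\{\alpha_2 \geq 2\}$ is bounded, since $\varphi^s \leq |\det A|$ there and $Z_T(2,n) \leq 1$ by Jensen's inequality. By (\ref{tail}), so is the contribution from $\{N > e^{LT}\}$ for a suitable $L$. The remaining matrices are covered by at most $C T^2$ sets of the form
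\[
\mathcal{A} = \{ a \leq \alpha_1 < 2a,~~b \leq \alpha_2 < 2b,~~N \leq e^{LT} \},
\]
where $a$ and $b \leq 1$ are integer powers of two. For large $T$, one of these sets satisfies
\begin{equation} \label{bin}
\theta \, (a b^{s-1})^{-n} \geq c T^{-2} Z_T(s,n),~~~~{\rm where}~~\theta = \Theta^-_T(\mathcal{A}).
\end{equation}
Put $\rho = 2/b \geq 2$.

Fix $\mu$ and $x$. By (\ref{dist}), on $\Omega_r$ we have $V_{F_*\mu}(F(x), r) \leq V^{DF(x)}$, where
\[
V^A = \int k(A(y-x)) d\mu(y),~~~~k(w) = \frac{2}{|w|} \mathbf{1}_{\{|w| < 2r\}}.
\]
For $A \in \mathcal{A}$, the function $k(ARz)$ vanishes unless $|z| < \rho r$, and
\[
\int_{SO(2)} \frac{dR}{|ARz|} = \frac{1}{2\pi |z|} \int_0^{2\pi} \frac{dt}{\sqrt{\alpha_1^2 \cos^2 t + \alpha_2^2 \sin^2 t}} \leq \frac{C(1 + \ln(\alpha_1/\alpha_2))}{\alpha_1 |z|} \leq \frac{CT}{a|z|}.
\]
The restriction of $\Theta^-_T$ to $\mathcal{A}$ is invariant under $A \mapsto AR$. Therefore,
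\[
\int_{\mathcal{A}} V^A d\Theta^-_T(A) \leq \theta \, C_1 T a^{-1} V_\mu(x, \rho r).
\]
By Markov's inequality and (\ref{sand}), $V^{DF(x)} \leq 2 C_1 T a^{-1} V_\mu(x, \rho r)$ with probability at least $\theta/2$.

Choose $r_0 \leq 1/\rho$, depending on $T$, such that $\Prob(\Omega_r^c) \leq \theta/4$ for $r \leq r_0$. Then, with probability at least $\theta/4$, the same bound holds for $V_{F_*\mu}(F(x), r)$. Raise it to the negative power $n$, integrate in $d\mu(x)$, and average over $\mu$. Since $F_* \mu$ has the same law as $\mu$,
\[
\Psi(r) \geq \frac{\theta}{4} \, (2 C_1 T a^{-1})^n \, \Psi(\rho r),~~~r \leq r_0.
\]
By (\ref{bin}), this implies that $h(r) \geq c T^{n-2} Z_T(s,n) h(\rho r)$. Since $\Lambda(s,n) > 0$, we can fix $T$ for which the coefficient is at least one. Then $\inf_{(0,1]} h = \inf_{[r_0,1]} h > 0$. \qed
\\

\noindent
{\it Proof of Theorem~\ref{main}.} Let $n > 0$. The bound on the upper limit follows from Lemma~\ref{lroot}(b) and Theorem~\ref{tlow} with $s \downarrow s_n$, or from (\ref{triv}) if $s_n = d$. For the lower limit, let $s \uparrow s_n$ in Theorem~\ref{tplane} in case (i), and in Theorem~\ref{tup} in cases (ii) and (iii).

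For $d = 2$ and $n < 0$, let $s \rightarrow s_n$ in the two parts of Theorem~\ref{tneg}. If $s_n = 2$, part (a) is replaced by (\ref{triv}). \qed

\subsection{The case when the velocity gradients are isotropic}

{\it Proof of Theorem~\ref{kra}.} Since $Q$ is even, $\nabla Q(0) = 0$. Hence the velocity and its gradient at a point are uncorrelated, and the It\^o and Stratonovich forms of (\ref{sde}) coincide. The derivative $A_t = DX^x_t$ solves the It\^o equation $dA_t = d\Sigma_t A_t$, where $\Sigma_t = \sum_i \int_0^t Dv_i(X^x_{t'}) dW^i_{t'}$ is a matrix Brownian motion. By isotropy,
\[
\Sigma_t = \frac{\sqrt{b}}{2} \begin{pmatrix} w^0_t & 0 \\ 0 & w^0_t \end{pmatrix} + \sqrt{a} \begin{pmatrix} w^1_t & w^2_t \\ w^2_t & -w^1_t \end{pmatrix} + \sqrt{a'} \begin{pmatrix} 0 & -w^3_t \\ w^3_t & 0 \end{pmatrix},
\]
where $w^0, ..., w^3$ are independent standard Wiener processes.

Both $\E \, {\rm tr}(\Sigma_1^2)$ and $\E ({\rm tr}\, \Sigma_1)^2$ are equal to $-\sum_{j,k} \partial_j \partial_k Q_{jk}(0)$. This means that $b/2 + 4a - 2a' = b$. It follows that $\E |\Sigma_1|^2 = 8a$, $b = 8 \wp a$, and $a' = 2a(1-\wp)$. All three coefficients are positive, so Lemma~\ref{lsde} applies.

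Put $\hat{A}_t = A_t/\sqrt{\det A_t}$. By It\^o's formula, $\ln \det A_t = \sqrt{b} \, w^0_t - bt/2$, and $\hat{A}_t$ is independent of $w^0$. Moreover, for a unit vector $v$, the process $\ln |\hat{A}_t v|$ is a Brownian motion with drift $a$ and variance $a$ per unit time. In particular, $\lambda_1 = a - b/4 = a(1 - 2\wp) > 0$, and (c) holds. We also get
\[
\E (\det A_t)^{-\tau/2} = e^{a \wp \tau(\tau+2) t},~~~~~\E |\hat{A}_t v|^{-u} = e^{-a u(2-u) t/2}.
\]
For $u < 1$, the average of $|\hat{A}_t v|^{-u}$ over the unit circle is comparable to $\kappa(A_t)^{-u}$. The case $u = 1$ follows from the continuity of the convex function $\Gamma(\tau, \cdot)$, and the case $u > 1$ from Lemma~\ref{lsat}. Thus, with $\tau = ns$,
\[
\frac{2}{a} \Lambda(s,n) = 2 \wp \tau(\tau+2) - u(2-u),
\]
where $u = \min(\tau, 2n - \tau, 1)$ if $n > 0$, and $u = 2n - \tau$ if $n < 0$ and $1 \leq s \leq 2$. At $s = 2$, this expression has the sign of $n$. Hence $s_n < 2$, and $\tau = n s_n$ is a root.

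If we put $u = \min(\tau, 1)$, the expression has exactly one positive root, which is the number $\tau_\infty$ in the theorem. Note that $2 n_{cr} - \tau_\infty = \min(\tau_\infty, 1)$. For $n \geq n_{cr}$, we therefore have $n s_n = \tau_\infty$. For $n < n_{cr}$, the root must have $u = 2n - \tau$, and it solves
\[
(1 + 2\wp) \tau^2 + 2(1 + 2\wp - 2n) \tau + 4n^2 - 4n = 0.
\]
By Lemma~\ref{lroot}, the left-hand side is positive immediately to the right of $\tau = n s_n$. So $n s_n$ is the larger root of this equation, which is the value given in the theorem. An application of Theorem~\ref{main} completes the proof (the case $n = 0$ is trivial). \qed

\end{document}
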